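\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\li}{\operatorname{li}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Comparison theorems for closed geodesics: \\ arbitrary generators and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the word length and the geometric length of closed geodesics on a closed negatively curved manifold of any dimension, for any finite symmetric generating set of the fundamental group. We find the average word length with an exponential error term. The formula of Cantrell and Pollicott for the standard generators of a surface group persists after the addition of a rational constant, which is in general non-zero. We also prove central and local limit theorems. Finally, we count the closed geodesics with a given word length and with geometric length in an exponentially short interval, throughout the interior of the range of possible ratios.
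\end{abstract}

\section{Introduction}

\subsection{Background}
Let $V$ be a closed connected $C^\infty$ Riemannian manifold with negative sectional curvatures, and let $S$ be a finite symmetric generating set for $\Gamma=\pi_1(V)$. Write $|g|_S$ for the word length of $g\in\Gamma$. Throughout, $\gamma$ denotes a prime oriented closed geodesic, or equivalently a primitive conjugacy class $[g]$. It has
\begin{enumerate}
\item a geometric length $l(\gamma)$; and
\item a word length $|\gamma|$, the least value of $|\cdot|_S$ on $[g]$.
\end{enumerate}
We also use the stable word length $\|\gamma\|=\lim_n |g^n|_S/n$, which differs from $|\gamma|$ by a bounded amount.

Let $\pi(T)$ be the number of $\gamma$ with $l(\gamma)\le T$, let $h$ be the topological entropy of the geodesic flow, and put $\li(x)=\int_2^x du/\log u$. The asymptotic formula of Margulis \cite{Ma} has the refinement
\begin{equation}\label{pgt}
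\pi(T)=\li(e^{hT})+O(e^{(h-\beta)T})\quad\text{for some }\beta>0 .
\end{equation}
For surfaces this is due to Pollicott and Sharp \cite{PS2}, using work of Dolgopyat \cite{Do}. The general case appears in preprints of Stoyanov \cite{St} and Wu \cite{Wu}.

Sharpening a result of \cite{PS1}, Cantrell and Pollicott \cite{CP} proved that if $V$ is a surface and $S$ is the standard generating set, then
\begin{equation}\label{cp}
\frac1{\pi(T)}\sum_{l(\gamma)\le T}|\gamma|=\frac Ah\,\frac{e^{hT}}{\li(e^{hT})}\bigl(1+O(e^{-\beta T})\bigr)
\end{equation}
for some $A,\beta>0$. They also obtained central and local limit theorems. Their proofs use the Bowen--Series coding, in which the word length is the period, and the $C^1$ regularity of the horocycle foliations. The first is not available for general $S$, and the second can fail in higher dimensions.

\subsection{New comparison results}
Our first theorem makes no further assumption on $V$ or on $S$.

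\begin{thm}[Asymptotic average of word length]\label{average}
There exist $A,\beta>0$ and a rational number $B\ge0$ such that
$$
\frac1{\pi(T)}\sum_{l(\gamma)\le T}|\gamma|=\frac Ah\,\frac{e^{hT}}{\li(e^{hT})}+B+O(e^{-\beta T}).
$$
The same formula holds for $\|\gamma\|$, with the same $A$ and without $B$. For every $V$ there are generating sets with $B>0$.
\end{thm}

Thus \eqref{cp} is always true for the stable word length, but on every manifold it is false for the word length in some generating sets. The average of the ratios needs the same correction.

\begin{cor}\label{ratio}
There exists $\beta>0$ such that
$$\frac1{\pi(T)}\sum_{l(\gamma)\le T}\frac{|\gamma|-B}{l(\gamma)}=A+O(e^{-\beta T}).$$
\end{cor}

\subsection{Limit theorems}
For $t\in\R$ let $\sigma(t)$ be the abscissa of convergence in $s$ of $\sum_\gamma e^{t|\gamma|-sl(\gamma)}$. Let $\alpha_-$ and $\alpha_+$ be the infimum and supremum of $\|\gamma\|/l(\gamma)$. We shall see that $\sigma$ is real analytic, that $\sigma(0)=h$, $\sigma'(0)=A$ and $\sigma''>0$, and that $\sigma'$ maps $\R$ onto $(\alpha_-,\alpha_+)$.

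\begin{thm}[Central Limit Theorem]\label{clt}
The variance of $|\gamma|$ over $\{l(\gamma)\le T\}$ is $\sigma''(0)T+D+O(1/T)$ for some $D\in\R$. Uniformly in $x\in\R$,
$$
\frac1{\pi(T)}\#\Bigl\{l(\gamma)\le T:\frac{|\gamma|-AT}{\sqrt{\sigma''(0)T}}\le x\Bigr\}=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\,du+O\Bigl(\frac1{\sqrt T}\Bigr).
$$
\end{thm}

The local results involve some finite data. In Section 2 we construct an integer $q\ge1$, a finite group $G$, and class functions $\psi:G\to\mathbb Q_{\ge0}$ and $\bar\tau:G\to\Z/q\Z$. We put
\begin{equation}\label{amp}
B=\frac1{|G|}\sum_{\lambda\in G}\psi(\lambda),\qquad a_n(z)=\frac q{|G|}\sum_{\lambda\in G:\ \bar\tau(\lambda)\equiv n}e^{z\psi(\lambda)}.
\end{equation}
The sequence $a_n(z)$ has period $q$, and $a_n(0)$ has mean $1$. The situation of \cite{CP} corresponds to $q=1$ and $G$ trivial, with $a_n\equiv 1$.

\begin{thm}[Local Central Limit Theorem]\label{llt}
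Uniformly in $n\in\Z$,
$$
\frac1{\pi(T)}\#\{l(\gamma)\le T:|\gamma|=n\}=\frac{a_n(0)}{\sqrt{2\pi\sigma''(0)T}}\exp\Bigl(-\frac{(n-AT)^2}{2\sigma''(0)T}\Bigr)+O\Bigl(\frac1T\Bigr).
$$
\end{thm}

Our last theorem is not confined to ratios $n/T$ close to $A$.

\begin{thm}[Local large deviations]\label{lld}
For each compact subset of $(\alpha_-,\alpha_+)$ there exists $\beta>0$ with the following property. Uniformly for $n/T$ in that subset and $e^{-\beta T}\le\Delta\le1$,
$$
\#\{|\gamma|=n,\ T<l(\gamma)\le T+\Delta\}=\frac{e^{\sigma(t)T-tn}}{\sqrt{2\pi\sigma''(t)}\;T^{3/2}}\Bigl(\int_0^\Delta e^{\sigma(t)u}du\Bigr)\Bigl(a_n(t)+O\Bigl(\frac1T\Bigr)\Bigr),
$$
where $t$ is defined by $\sigma'(t)=n/T$.
\end{thm}

The exponents $\beta$ are not explicit, and we have not decided whether $a_n$ can really depend on $n$.

We mention some related work. Central limit theorems for general generating sets are known when group elements are ordered by word length; see Calegari and Fujiwara \cite{CF} and Gekhtman, Taylor and Tiozzo \cite{GTT}. For elements ordered by a Green metric, see \cite{CP2}. Up to a reflection, the graph of $\sigma$ is a Manhattan curve in the sense of Cantrell and Tanaka \cite{CT}. Cantrell and Reyes \cite{CR} prove large deviation results on conjugacy classes for pairs of word metrics. Theorem \ref{lld} is an analogue of the correlation theorem of Schwartz and Sharp \cite{SS} for two hyperbolic metrics.

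The proofs have two parts. The first, which is the main new ingredient, is an exact formula for the word length of all but an exponentially small proportion of closed geodesics. It expresses $|\gamma|$ as a Birkhoff sum on a subshift of finite type plus a function of a Frobenius class in $G$. We obtain it by writing $|\gamma|$ as the trace of a min-plus product of matrices. The idea of computing word length by a finite automaton goes back to Cannon \cite{Ca} and to \cite{CF}, and our words of minimal rank play the role of the magic words of symbolic dynamics \cite{LM}.

The second part is a Dolgopyat estimate on this subshift, twisted by representations of $G$. The theorems of \cite{St,Wu} are not stated for such extensions of a Markov coding, so we give a complete proof. We claim no priority for its method. Smooth coordinates at the two ends of a segment, polynomial approximation, jets of order bounded by the dimension of a space of functions, and an adaptive form of the argument of Dyatlov and Jin \cite{DJ} all appear in Wu's paper \cite{Wu}. Related uses of smoothness occur in \cite{Yo,TZ}.

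Section 2 contains the coding and states the analytic properties of a generating function. These are proved in Sections 3--5. The theorems are deduced in Sections 6 and 7, following the scheme of \cite{BV,CP}. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Codings and a complex generating function}

\subsection{Geodesics and Markov codings}
Fix a point $o$ in the universal cover $\widetilde V$. Consider a finite strongly connected directed graph whose edges have labels $g(e)\in\Gamma$. For a path $w=e_1\cdots e_n$ put $g(w)=g(e_1)\cdots g(e_n)$ and $|w|=n$. A \emph{cycle} is a closed path up to rotation. Given a path $w_*$, called the \emph{marker}, we say that a cycle $w$ is \emph{marked} if $w_*$ occurs in $www\cdots$.

\begin{definition}
These data form a \emph{coding} if the following hold.
\begin{enumerate}
\item[(C1)] The sequences $o,\ g(e_1)o,\ g(e_1e_2)o,\dots$ are quasi-geodesics with uniform constants.
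\item[(C2)] For each vertex, the endpoints in $\partial\widetilde V$ of the infinite paths leaving it contain a non-empty open set. The same is true of the infinite paths arriving at it.
\item[(C3)] The map $w\mapsto[g(w)]$ sends the marked prime cycles injectively into the primitive conjugacy classes. Every other primitive class has a positive power of the form $[g(w)]$, with $w$ an unmarked cycle.
\end{enumerate}
\end{definition}

The Markov sections of Bowen \cite{Bo} and Ratner \cite{Ra} give a coding: lift the rectangles to the unit tangent bundle of $\widetilde V$ and label each transition by its deck transformation. Property (C2) holds because each rectangle is the closure of its interior. For (C3), recall that the suspension flow maps finite-to-one onto the geodesic flow. The map is one-to-one over every closed orbit which is not contained in a certain closed nowhere dense set, formed from the boundaries of the rectangles. Take $w_*$ to code orbit segments which leave this set.

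Given a coding, let $\Sigma^+$ be the space of infinite paths $x=x_0x_1\cdots$, and let $\xi(x)\in\partial\widetilde V$ be the endpoint of $x$. Let $\bb_\xi$ denote a Busemann function decreasing towards $\xi$, and put
$$r(x)=\bb_{\xi(x)}(o)-\bb_{\xi(x)}(g(x_0)o).$$
By (C1), $r$ is Lipschitz for the usual metric $d_\vartheta$ on $\Sigma^+$, for some $0<\vartheta<1$. Its Birkhoff sums satisfy $r^{|w|}(wx)=d(o,g(w)o)+O(1)$. Its sum around a cycle $w$ is the translation length $l(w)$ of $g(w)$.

\subsection{A coding for the word length}

\begin{prop}\label{coding}
There is a coding with aperiodic graph, together with a group $H$, labels $\lambda(e)\in H$, a homomorphism $\kappa:H\to\mathbb Q$, a class function $\tau:H\to\Z$ and a central element $\lambda_0\in H$, such that:
\begin{enumerate}
\item[(a)] $G=H/\langle\lambda_0\rangle$ is finite, $q=\kappa(\lambda_0)$ is a positive integer, and $\tau(\lambda_0\lambda)=\tau(\lambda)+q$;
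\item[(b)] the labels of the closed paths at some vertex generate $H$;
\item[(c)] $\kappa(\lambda(w))=|g(w)|_S+O(1)$ for all paths $w$;
\item[(d)] for all but finitely many marked cycles $w$, the least word length in $[g(w)]$ is $\tau(\lambda(w))$.
\end{enumerate}
\end{prop}

\begin{proof}
We start from any coding.

\emph{Step 1: min-plus matrices.} Let $\mathcal B$ be a large ball about the identity in $\Gamma$. For an edge $e$ define the matrix $\bM_e(a,a')=|a^{-1}g(e)a'|_S$, where $a,a'\in\mathcal B$. We multiply matrices by the rule
$$(\bM\bM')(a,a')=\min_{a''\in\mathcal B}\bigl(\bM(a,a'')+\bM'(a'',a')\bigr),$$
and let them act on $\Z^{\mathcal B}$ in the same way. For $w=e_1\cdots e_n$ put $\bM_w=\bM_{e_1}\cdots\bM_{e_n}$. Then $\bM_w(a,a')$ is the least length of a path in the Cayley graph from $a$ to $g(w)a'$ which visits the sets $g(e_1\cdots e_j)\mathcal B$ in order. If $\mathcal B$ is large, the Morse lemma shows that a geodesic from $1$ to $g(w)$ visits them in order. Hence
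\begin{equation}\label{entries}
\bM_w(a,a')=|g(w)|_S+O(1).
\end{equation}

We claim that for every sufficiently long closed path $w$,
\begin{equation}\label{trace}
\min_{a\in\mathcal B}\bM_w(a,a)=\min_{u\in\Gamma}|u^{-1}g(w)u|_S .
\end{equation}
The inequality $\ge$ is clear. Conversely, let $u$ attain the minimum. Repeating a shortest word for $u^{-1}g(w)u$ gives a $g(w)$-invariant path through $u$, on which every segment of one period is geodesic. The period is long by (C1), so this path is a uniform quasi-geodesic \cite[III.H.1.13]{BH}. It therefore stays uniformly close to the path of $\cdots www\cdots$. For large $\mathcal B$ it visits the corresponding translates of $\mathcal B$ in order and periodically. This proves \eqref{trace}.

\emph{Step 2: the new graph.} The group $\Z$ acts freely on $\Z^{\mathcal B}$ by adding constants, and the matrices commute with this action. By \eqref{entries}, the coordinates of a vector in $I_w=\bM_w\Z^{\mathcal B}$ differ from each other by $O(1)$. So $I_w$ consists of finitely many orbits, whose number we call the rank of $w$. Extending $w$ at either end cannot increase its rank. Call $w$ \emph{minimal} if its rank is the least possible. For minimal $w$, counting orbits shows that
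$$I_{ww'}=I_w\qquad\text{and}\qquad\bM_{w'}:I_w\to I_{w'w}\text{ is a bijection},$$
whenever these paths are defined. Choose a minimal closed path $w_1$, at a vertex $v_1$, which contains the old marker.

The new vertices are the pairs $(v,I_w)$, where $w$ is a minimal path starting at $v$. For each old edge $e$ from $v$ to $v'$ and each new vertex $(v',I')$, draw an edge from $(v,\bM_eI')$ to $(v',I')$ with label $g(e)$. An old finite path has exactly one lift ending at a given vertex above its end. Every lift of a minimal path $w$ starts at $(v,I_w)$.

The new graph is strongly connected: to join $(v,I_w)$ to $(v',I')$, extend $w$ to a path ending at $v'$ and lift it. Property (C1) is inherited. So is (C2), since all paths arriving at $v$ lift to paths arriving at $(v,I_w)$, and by compactness every infinite path beginning with $w$ lifts to a path leaving $(v,I_w)$.

Put $I=I_{w_1}$ and call $(v_1,I)$ the base vertex. The path $w_1$ lifts to a closed path at the base vertex, which we take as the new marker. A periodic path containing $w_1$ has exactly one bi-infinite lift, which therefore has the same least period. This gives the first half of (C3). The second half follows because every old cycle has a power which lifts to a cycle, and roots in $\Gamma$ are unique.

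\emph{Step 3: the group.} A closed path $w$ at the base vertex defines a bijection $\lambda_w=\bM_w|_I$ of $I$ commuting with $\Z$, and $\lambda_{ww'}=\lambda_w\lambda_{w'}$. Let $H$ be the group generated by these bijections. For $\lambda\in H$ and $f\in I$, the displacement $(\lambda f)(1)-f(1)$ depends only on the orbit of $f$. Its average $\kappa(\lambda)$ over the orbits defines a homomorphism $H\to\mathbb Q$.

An element of $H$ is determined by its displacements and by the permutation it induces on the orbits. By \eqref{entries}, all displacements of $\lambda_w$ equal $|g(w)|_S+O(1)$. Modulo the translations $\Z$, the $\lambda_w$ therefore form a finite subsemigroup of a group, and hence a finite group. Since $\kappa$ is unbounded, $H\cap\Z=q\Z$ for some $q\ge1$. Let $\lambda_0$ be translation by $q$.

For each vertex $p$ choose a path $\alpha_p$ from the base vertex to $p$, empty if $p$ is the base vertex. For an edge $e$ from $p$ to $p'$, put $\lambda(e)=\bM_{\alpha_p}\bM_e\bM_{\alpha_{p'}}^{-1}$, a composition of the bijections of Step 2. This equals $\lambda_{\alpha_pe\alpha'}\lambda_{\alpha_{p'}\alpha'}^{-1}$ for any path $\alpha'$ from $p'$ to the base vertex, so it lies in $H$. On closed paths at the base vertex $\lambda(w)=\lambda_w$. This gives (b) and (c).

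The columns $f_a=\bM_{w_1}(\cdot,a)$ belong to $I$. Define
$$\tau(\lambda)=\min_{a\in\mathcal B}\,(\lambda\lambda_{w_1}^{-1}f_a)(a).$$
Then $\tau(\lambda_0\lambda)=\tau(\lambda)+q$. If $w$ is a closed path at the base vertex which ends with the marker, then $\tau(\lambda_w)=\min_a\bM_w(a,a)$. If $w'$ is another such path, it follows that $\tau(\lambda_w\lambda_{w'})=\tau(\lambda_{w'}\lambda_w)$. These paths represent every element of $G$, so $\tau$ is a class function. Every long marked cycle can be rotated to end with the marker, so (d) follows from \eqref{trace}.

Finally, if the graph has period $p_0>1$, replace it by the graph of paths of length $p_0$ between vertices in the cyclic class of the base vertex. This preserves the cycles and all the stated properties.
\end{proof}

We use this coding from now on. We write $\kappa(w)$ for $\kappa(\lambda(w))$, and regard $\kappa$ also as a function of the first edge on $\Sigma^+$. By (c), $\kappa(w)$ is the stable word length of $g(w)$ when $w$ is a cycle. By (a), the functions $\psi=\tau-\kappa$ and $\bar\tau=\tau\bmod q$ descend to $G$. These are the functions in \eqref{amp}. We have $\psi\ge0$, because every element of $G$ labels arbitrarily long marked closed paths, and the word length of a class is at least its stable word length.

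\subsection{The generating function}
Let $P$ denote the pressure on $\Sigma^+$; we refer to \cite{PP} for its standard properties. Define $\sigma(t)$ by $P(t\kappa-\sigma(t)r)=0$. Proposition \ref{domain} below shows that this agrees with the definition in the introduction, and so $\sigma(0)=h$.

\begin{lemma}
The function $\sigma$ extends analytically to a complex neighbourhood of $\R$. On $\R$ we have $\sigma''>0$, and $\sigma'(\R)=(\alpha_-,\alpha_+)$.
\end{lemma}

\begin{proof}
Analyticity follows from the implicit function theorem. If $\sigma''(t)=0$, then $\kappa-\sigma'(t)r$ is a coboundary, so the lengths $l(w)$ lie in a discrete subgroup of $\R$. The transfer operator of $-(\sigma(0)+ib)r$ then has eigenvalue $1$ for arbitrarily large $b$, contrary to Proposition \ref{dolgo} below.

The variational principle gives $\sigma(t)=\sup_\mu\bigl(h(\mu)+t\int\kappa\,d\mu\bigr)/\int r\,d\mu$, the supremum being over invariant probabilities. Periodic measures are dense, so the extreme values of $\int\kappa\,d\mu/\int r\,d\mu$ are $\alpha_\pm$. Hence $\sigma(t)=t\alpha_\pm+O(1)$ as $t\to\pm\infty$.
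\end{proof}

For $n\in\Z$ define
$$\eta_n(s,z)=q\sum_{|\gamma|\equiv n\ (\mathrm{mod}\ q)}l(\gamma)\,e^{z|\gamma|-sl(\gamma)}.$$
We always write $z=t+i\theta$ and $b=\operatorname{Im}s$.

\begin{prop}\label{domain}
Let $t$ range over a compact interval. For every sufficiently small $\delta>0$ there exist $\epsilon,C>0$ such that, for $|\theta|\le\pi/q$, the function
$$\eta_n(s,z)-\mathbf 1_{\{|\theta|\le\delta\}}\frac{a_n(z)}{s-\sigma(z)}$$
extends analytically from $\re s>\sigma(t)$, where the series converges, to $\re s>\sigma(t)-\epsilon$, and is bounded there by $C(1+|b|)^C$.
\end{prop}

\section{An oscillatory integral estimate}

This section is independent of the geometry.

\subsection{Smooth trees}
Give $\R^\nu$ the maximum norm and let $Q=[-1,1]^\nu$. For $f\in C^\infty(Q)$, let $j^kf(u)$ be the vector of partial derivatives of orders $0,\dots,k$ at $u$, and put $\|f\|_k=\sup_Q|j^kf|$. Fix constants $L,L_1,L_2,\dots$. All constants in this section may depend on these and on $\nu$.

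\begin{definition}
A \emph{smooth tree} is a probability space $(X,\mu)$ with a refining sequence of finite partitions, starting from $\{X\}$ at level $0$, whose atoms are called cylinders. Each cylinder $\cC$ carries a map $\iota_\cC:\cC\to\frac12Q$. Each child $\cC'$ of $\cC$ carries a smooth embedding $\phi=\phi_{\cC,\cC'}:Q\to Q$ with $\iota_\cC=\phi\circ\iota_{\cC'}$ on $\cC'$. We require:
\begin{enumerate}
\item[(T1)] $\|D\phi\|\le\frac12$, $\|(D\phi)^{-1}\|\le L$, and $\|\phi\|_k\le L_k$ for all $k$;
\item[(T2)] $\iota_\cC(\cC)$ contains a ball of radius $1/L$;
\item[(T3)] $\mu(\cC')\ge\mu(\cC)/L$.
\end{enumerate}
\end{definition}

\begin{prop}\label{fup}
There exist $C,c>0$ with the following property. Let $X,Y$ be smooth trees and $b\ge1$. Suppose that $\Phi\in C^\infty(Q\times Q)$ is real, $\|\Phi\|_k\le L_k$ for all $k$, and $\|D_uD_v\Phi(u,v)\|\ge b^{-4/5}$ everywhere. Then, for $|f_1|,|f_2|\le1$,
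$$\Bigl|\iint e^{ib\Phi(\iota_Xx,\,\iota_Yy)}f_1(x)f_2(y)\,d\mu_X(x)\,d\mu_Y(y)\Bigr|\le Cb^{-c}.$$
\end{prop}

Let $\cC_j(x)$ be the cylinder of level $j$ containing $x$. Define $\phi_{\cC,\cC'}$ for any descendant $\cC'$ by composition, and put $\phi_\cC=\phi_{X,\cC}$. Suppose that $\cC'$ lies $m$ levels below $\cC$, and write $\phi=\phi_{\cC,\cC'}$.

The derivatives of $\phi$ of each order $k\ge1$ are $O_k(2^{-m})$. Indeed, by the chain rule and induction on $k$, their size $s_m$ satisfies $s_{m+1}\le\frac12s_m+O_k(4^{-m})$. This and (T1) give
\begin{equation}\label{chain}
\|f\circ\phi\|_k\le C_k\|f\|_k,\qquad|j^k(f\circ\phi)(u)|\ge C_k^{-m}|j^kf(\phi u)|.
\end{equation}
If $\Pi$ is the Taylor polynomial of $f$ of degree $K<K'$ at any point of $\phi(Q)$, the same bounds and Taylor's theorem give
\begin{equation}\label{taylor}
\|(f-\Pi)\circ\phi\|_{K'}\le C_{K'}2^{-Km}\|f\|_{K'}.
\end{equation}
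Finally, let $u$ be the centre of the ball in (T2). Then
\begin{equation}\label{large}
\|f\|_{K+1}\le M|j^Kf(u)|\quad\Longrightarrow\quad\sup_{\iota_\cC(\cC)}|f|\ge c(K,M)\|f\|_{K+1}.
\end{equation}
To see this, note that on a ball of small radius $\rho$ about $u$ the Taylor polynomial reaches $c\rho^K|j^Kf(u)|$, while the remainder is $O(\rho^{K+1}\|f\|_{K+1})$.

\subsection{Regular cylinders}
Let $\mathcal V\subset C^\infty(Q)$ be a finite dimensional space of real functions. We say that $\cC$ is \emph{$(K,K',M)$-regular} for $\mathcal V$ if
$$\|f\circ\phi_\cC\|_{K'}\le M\inf_Q|j^K(f\circ\phi_\cC)|\qquad\text{for all }f\in\mathcal V.$$

\begin{lemma}\label{pigeon}
Given $N,k,R$ and $\epsilon>0$, there exists $K\ge k$ such that for each $K'>K$ there are $M,n_0$ with the following property. Suppose that $n\ge n_0$, $\dim\mathcal V=N$, and $X$ is $(k,K',e^{Rn})$-regular for $\mathcal V$. Then for every $x$, all but $\epsilon n$ of the cylinders $\cC_j(x)$ with $j\le n$ are $(K,K',M)$-regular.
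\end{lemma}

\begin{proof}
Fix a large integer $m$. Consider the norms $N_i(f)=\|f\circ\phi_{\cC_{im}(x)}\|_{K'}$ on $\mathcal V$, and let $v_i$ be the logarithm of the volume of the unit ball of $N_i$. Call step $i$ \emph{fast} if $N_{i+1}(f)<2^{-Km/2}N_i(f)$ for some $f$.

By \eqref{chain}, $v_{i+1}-v_i\ge-C'$, where $C'=C'(N,K')$ does not depend on $m$. At a fast step, the new unit ball contains a fixed multiple of the old one and also a vector of old norm $2^{Km/2}$. By convexity, $v_{i+1}-v_i\ge\frac12Km\log2-C'$ after increasing $C'$. On the other hand, \eqref{chain} and the hypothesis give $v_i-v_0\le N(R+\log C_k)n$ for $im\le n$. For $m\ge C'$, the number of fast steps among the first $\lfloor n/m\rfloor$ is therefore at most
$$\frac{3(N(R+\log C_k)+1)}K\cdot\frac nm .$$
We choose $K$, independently of $K'$, to make this at most $\epsilon n/2m$.

Suppose that step $i$, from $\cC$ to $\cC'$, is not fast. For $f\in\mathcal V$ and $u\in\phi_{\cC,\cC'}(Q)$, \eqref{taylor} gives
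$$2^{-Km/2}N_i(f)\le N_{i+1}(f)\le C_{K'}\bigl(|j^K(f\circ\phi_\cC)(u)|+2^{-Km}N_i(f)\bigr).$$
For large $m$ the last term can be absorbed on the left. By \eqref{chain}, $\cC'$ and its descendants in the next $m$ levels are then $(K,K',M)$-regular for a suitable $M$. This leaves out at most $m+\epsilon n/2$ levels.
\end{proof}

\begin{lemma}\label{escape}
Given $k$ and $R$, there exist $K'>k$ and $M,C,c>0$ with the following property. Suppose that $0<\|f\|_{K'}\le e^{Rn}\inf_Q|j^kf|$. Then, for $x$ outside a set of measure $Ce^{-cn}$, the function $f_n=f\circ\phi_{\cC_n(x)}$ satisfies
$$\sup_Q|f_n|\le M\inf_Q|f_n|\qquad\text{and}\qquad\inf_Q|f_n|\ge e^{-Cn}\|f\|_{K'}.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{pigeon} to the span of $f$, with $\epsilon=\frac12$ and $K'=K+1$. By \eqref{large}, each regular cylinder $\cC$ has a descendant $\cC'$, a fixed number $m$ of levels below it, with $\inf|f\circ\phi_{\cC'}|\ge c\|f\circ\phi_\cC\|_{K'}$. If $x$ lies in such a $\cC'$ of level at most $n$, both conclusions follow from \eqref{chain}. Along every branch we can successively pick $n/2m-O(1)$ regular cylinders of level at most $n-m$, at least $m$ levels apart. At each one, the conditional probability of entering $\cC'$ is at least $L^{-m}$.
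\end{proof}

The order $K$ in Lemma \ref{pigeon} grows as $\epsilon\to0$. We shall need an order which is independent of $\epsilon$, and this is available for most $x$.

\begin{lemma}\label{good}
Let $\mathcal P$ be the space of polynomials of degree at most $k$, and $N=\dim\mathcal P$. For each $\epsilon>0$ there exist $M,C,c>0$ such that, for $x$ outside a set of measure $Ce^{-cn}$, all but $\epsilon n$ of the $\cC_j(x)$ with $j\le n$ are $(N,N+1,M)$-regular for $\mathcal P$.
\end{lemma}

\begin{proof}
Take $K$ from Lemma \ref{pigeon}, with $R=1$ and $\epsilon/2$. For functions $f_1,\dots,f_N$, let $W(u)$ be the Gram determinant of $j^Nf_1(u),\dots,j^Nf_N(u)$. We claim that if the $j^Kf_i(u)$ are linearly independent, then $W$ vanishes at $u$ to order at most some $k_1=k_1(N,K)$.

This is a classical Wronskian argument (see \cite{BD}). Put $n_0=(K+1)^{\nu+1}$ and $n_i=n_0+(K+1)^i$, and restrict to the curve $\zeta\mapsto u+(\zeta^{n_1},\dots,\zeta^{n_\nu})$. Monomials of degree at most $K$ acquire distinct orders, all less than $n_0(K+1)$. All other monomials acquire order at least $n_0(K+1)$. After a change of basis, the restrictions of the $f_i$ therefore have distinct orders less than $n_0(K+1)$. Their ordinary Wronskian has a Vandermonde leading coefficient, so it has order less than $Nn_0(K+1)$. Its square is $O(W)$ along the curve, by the Cauchy--Binet formula. This proves the claim.

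Let $K_1$ be the order of smoothness required in Lemma \ref{escape} for $k_1$ and $R=1$. Fix $K'>K+K_1+N$, and let $M_1$ be the corresponding constant in Lemma \ref{pigeon}. Suppose that $\cC$ is $(K,K',M_1)$-regular. Choose a basis $(f_i)$ of $\mathcal P\circ\phi_\cC$ with $\|\sum c_if_i\|_{K'}\asymp\max|c_i|$. The $K'$-jets of this basis lie in a fixed compact set on which the $K$-jets are independent. By the claim, $\inf|j^{k_1}W|\ge c$ and $\|W\|_{K_1}\le C$, uniformly in $\cC$.

Apply Lemma \ref{escape} to $W$ on the tree below $\cC$, at a large fixed depth $m$. With conditional probability at least $1-\epsilon/4$, the descendant $\cC'$ at that depth has $W\ge c'$ on $\phi_{\cC,\cC'}(Q)$. Such a $\cC'$ is $(N,N+1,M)$-regular for a fixed $M$.

Now apply Azuma's inequality in each residue class of levels modulo $m$. Outside a set of measure $Ce^{-cn}$, there are at most $\epsilon n/3$ levels $j\le n$ at which $\cC_j(x)$ is $(K,K',M_1)$-regular and $\cC_{j+m}(x)$ is not $(N,N+1,M)$-regular. Together with Lemma \ref{pigeon}, this proves the result.
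\end{proof}

\subsection{Proof of Proposition \ref{fup}}
We may assume that $b$ is large. We write $\cC$ for cylinders of $X$ and $\cD$ for cylinders of $Y$, and put
\begin{gather*}
\Psi(x,y)=b\Phi(\iota_Xx,\iota_Yy),\qquad\Psi_{\cC,\cD}=b\Phi\circ(\phi_\cC\times\phi_\cD),\qquad\Lambda(\cC,\cD)=\sup\|D_uD_v\Psi_{\cC,\cD}\|,\\
\Box(x,x';y,y')=\Psi(x,y)-\Psi(x',y)-\Psi(x,y')+\Psi(x',y').
\end{gather*}
Then $|\Box|\le\Lambda(\cC,\cD)$ for $x,x'\in\cC$ and $y,y'\in\cD$. Passing to a child of either cylinder at least halves $\Lambda$.

A \emph{cell} of $\cC$ is a maximal $\cD$ with $\Lambda(\cC,\cD)\le1$. It is \emph{active} if $|\Box|\ge c_1$ for some $x,x'\in\cC$ and $y,y'\in\cD$, where $c_1>0$ is chosen in Step 1. We say that level $j$ is active for $(x,y)$ if the cell of $\cC_j(x)$ containing $y$ is active. Choose an integer $n\asymp\log b$ with $L^{3n}\le b^{1/10}$, and then $k$, independent of $b$, with $2^{-kn}\le b^{-2}$. Let $\mathcal P$ and $N$ be as in Lemma \ref{good}.

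\medskip
\emph{Step 1: outside a set of $(x,y)$ of measure $O(b^{-c})$, at least three quarters of the levels in $[n,2n)$ are active.}

Call $\partial_u^\alpha\partial_v^{\alpha'}$ a mixed derivative if $1\le|\alpha|,|\alpha'|\le N$. For $\cC=\cC_j(x)$ and $\cD=\cD_i(y)$, let $J(j,i)$ be the largest modulus of a mixed derivative of $\Psi_{\cC,\cD}$ at $(u_0,v_0)=(\iota_\cC x,\iota_\cD y)$. Increasing either index by $m$ multiplies $J$ by a factor between $C_N^{-m}$ and $C_N2^{-m}$. Moreover,
$$cb^{1/5}L^{-i-j}\le J(j,i)\le Cb\,2^{-i-j}.$$
For a constant $0<\epsilon_0<1$ and $n\le j<2n$, let $i(j)$ be the least $i$ with $J(j,i)\le\epsilon_0$. For large $b$ we have $n\le i(j)\le Cn$ and $J(j,i(j))\ge\epsilon_0/C_N$. It follows that $j\mapsto i(j)$ is at most $C$-to-one. These constants do not depend on $\epsilon_0$.

We can therefore apply Lemma \ref{good} to both trees, with $\epsilon$ small and $M$ independent of $\epsilon_0$. Outside a set of measure $O(b^{-c})$, for three quarters of the $j$ both $\cC=\cC_j(x)$ and $\cD=\cD_{i(j)}(y)$ are $(N,N+1,M)$-regular for $\mathcal P$. We show that these $j$ are active.

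Since $\mathcal P$ contains the constants, we may apply regularity and \eqref{large} to $f-f(u)$. Thus, for $f\in\mathcal P\circ\phi_\cC$, the derivatives of orders $1,\dots,N$ are bounded on $Q$ by $M$ times their largest modulus at any one point. They are also bounded by $C(M)$ times the oscillation of $f$ on $\iota_\cC(\cC)$. The same holds for $\cD$.

As in \eqref{taylor}, $\Psi_{\cC,\cD}$ is within $O(1/b)$, in the norm $\|\cdot\|_{2N}$, of $\widetilde\Pi=\Pi\circ(\phi_\cC\times\phi_\cD)$ for a polynomial $\Pi$ of degree at most $k$. Using the first bound in each variable in turn gives
$$\Lambda(\cC,\cD)\le CM^2(\epsilon_0+1/b).$$
We fix $\epsilon_0$ so that this is at most $1$ for large $b$. Then $\cD$ lies in the cell of $\cC$ containing $y$.

Some mixed derivative $\partial_u^\alpha\partial_v^{\alpha'}\widetilde\Pi(u_0,v_0)$ has modulus at least $\epsilon_0/2C_N$. Apply the second bound to $\partial_v^{\alpha'}\widetilde\Pi(\cdot,v_0)$. This gives $u_1,u_2\in\iota_\cC(\cC)$ such that $f=\widetilde\Pi(u_1,\cdot)-\widetilde\Pi(u_2,\cdot)$ satisfies $|\partial^{\alpha'}f(v_0)|\ge c$. Applying the second bound to $f$ gives a rectangle in $\cC\times\cD$ on which $|\Box|$ is at least a constant $c_1>0$.

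\medskip
\emph{Step 2: a sparse set of levels.}

Fix $m$ with $2^{-m}$ much smaller than $c_1$. Choose one level, independently and uniformly, from each interval $[n+2im,\,n+2im+m)$ contained in $[n,2n)$. For $(x,y)$ as in Step 1, at least $n/4-O(m)$ of the levels in these intervals are active. By Hoeffding's inequality and Fubini's theorem, we can fix one choice $\mathcal J$ with the following property: outside a set of $(x,y)$ of measure $O(b^{-c})$, at least $n/8m$ levels of $\mathcal J$ other than the last are active.

From now on $\cC$ has its level in $\mathcal J$. Its \emph{successors} are its descendants at the next level of $\mathcal J$, which is between $m$ and $3m$ levels lower. A \emph{subcell} of $\cC$ is a maximal $\cD$ with $\Lambda(\cC,\cD)\le2^{-m}$. A subcell lies at most $m$ levels below the cell containing it. Each cell of $\cC$ lies within a subcell of each successor.

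\medskip
\emph{Step 3: cancellation.}

Put $I_\cC(y)=\mu_X(\cC)^{-1}\int_\cC e^{i\Psi(x,y)}f_1(x)\,d\mu_X(x)$. Following Dolgopyat, we construct majorants $E_\cC$ for these functions, working upwards from the last level, where $E_\cC=1$. To each active cell $\cD$ of $\cC$ we shall assign a successor $\cC^*$ and a subcell $\cD^*\subset\cD$. We then put
$$E_\cC(y)=\sum_{\cC'}\mu_X(\cC'\mid\cC)\,\bigl(1-\rho\mathbf 1_{\{\cC'=\cC^*,\ y\in\cD^*\}}\bigr)E_{\cC'}(y).$$
The sum is over the successors, the indicator refers to the cell containing $y$ and is zero if that cell is inactive, and $0<\rho\le\frac14$ is a small constant. By induction, $E_\cC$ is constant on the subcells of $\cC$. We claim that the assignment can be made so that $|I_\cC|\le E_\cC$ and
\begin{equation}\label{reg}
\bigl|e^{-i\Psi(x,y)}I_\cC(y)-e^{-i\Psi(x,y')}I_\cC(y')\bigr|\le4\Lambda(\cC,\cD)E_\cC(y)
\end{equation}
whenever $x\in\cC$, $y,y'\in\cD$, and $\cD$ lies in a subcell of $\cC$.

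Both statements are clear at the last level. Assume them for the successors of $\cC$. The left side of \eqref{reg} is at most
$$\sum_{\cC'}\mu_X(\cC'\mid\cC)\bigl(4\Lambda(\cC',\cD)+\Lambda(\cC,\cD)\bigr)E_{\cC'}(y)\le3\Lambda(\cC,\cD)\cdot\tfrac43E_\cC(y),$$
whatever the assignment. On inactive cells, $|I_\cC|\le E_\cC$ is the triangle inequality.

Let $\cD$ be an active cell, with $c_1\le|\Box(x_1,x_2;y_1,y_2)|\le1$. The points $x_1,x_2$ lie in distinct successors $\cC^1,\cC^2$, since $2^{-m}<c_1$. On $\cD$, the function $E_{\cC^j}$ is a constant $E_j$, and $e^{-i\Psi(x_j,\cdot)}I_{\cC^j}$ varies by at most $4\cdot2^{-m}E_j$. If $|I_{\cC^j}(y_1)|\le E_j/2$ for some $j$, then $|I_{\cC^j}|\le\frac34E_j$ on $\cD$. In this case we take $\cC^*=\cC^j$ and any subcell $\cD^*$.

Otherwise $|I_{\cC^j}|\ge E_j/4$ on $\cD$ for both $j$, and on $\cD$ we have
$$\arg(I_{\cC^1}/I_{\cC^2})(y)=\text{const}+\Psi(x_1,y)-\Psi(x_2,y)+O(2^{-m}).$$
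So on one of the subcells containing $y_1$ and $y_2$, this argument stays at distance at least $c_1/4$ from $2\pi\Z$. Call that subcell $\cD^*$. On it, the numbers $z_j=\mu_X(\cC^j\mid\cC)I_{\cC^j}$ satisfy
$$|z_1+z_2|\le|z_1|+|z_2|-c\,c_1^2\min(|z_1|,|z_2|).$$
We take $\cC^*$ to be the $\cC^j$ with the smaller value of $\mu_X(\cC^j\mid\cC)E_j$. For small $\rho$ this gives $|I_\cC|\le E_\cC$.

\medskip
\emph{Step 4: counting the cancellations.}

Let $N_0(x,y)$ be the number of active levels in $\mathcal J$ other than the last. Let $N_1$ count those at which $y\in\cD^*$, and $N_2$ those at which also $x\in\cC^*$. Unwinding the definition of $E_\cC$ shows that the integral in the proposition has modulus at most $\iint(1-\rho)^{N_2}\,d\mu_X\,d\mu_Y$.

We use the following bound. Let $\chi_i\le\chi_i'$ take values in $\{0,1\}$, with $\chi_i$ adapted to a filtration $(\mathcal F_i)$, $\chi_i'$ predictable, and $\mathbb E(\chi_i\mid\mathcal F_{i-1})\ge p\chi_i'$. Then $2^{-\sum\chi_i}e^{p\sum\chi_i'/2}$ is a supermartingale, so
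$$\mathbb P\Bigl(\sum\chi_i'\ge R,\ \sum\chi_i\le pR/2\Bigr)\le e^{-pR/8}.$$

First fix $x$ and run through $\mathcal J$ in decreasing order. The cells of $\cC_j(x)$ form successively finer partitions of $Y$. Whether $j$ is active depends only on the cell containing $y$. If it is, the event $y\in\cD^*$ has conditional probability at least $L^{-m}$, and is decided by the next partition. Hence $N_1\ge cn$ outside a set of measure $O(b^{-c})$.

Next fix $y$ and run through $\mathcal J$ in increasing order. Whether $j$ is counted by $N_1$ depends only on $\cC_j(x)$. If it is, then $x\in\cC^*$ with conditional probability at least $L^{-3m}$. Hence $N_2\ge cn$ outside a set of measure $O(b^{-c})$. Since $n\asymp\log b$, the proof is complete. \qed

\section{Transfer operators}

Let $\varrho$ be a unitary representation of $G$. On Lipschitz functions on $\Sigma^+$ with values in row vectors, define
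$$\cL u(x)=\cL_{s,z,\varrho}u(x)=\sum_{e:\ ex\in\Sigma^+}e^{z\kappa(e)-sr(ex)}\,u(ex)\,\varrho(\lambda(e)).$$
Put $F=t\kappa-(\re s)r$.

\begin{prop}\label{dolgo}
Let $t$ and $\re s$ range over bounded sets. There exist $C,c,b_0>0$ such that
$$\|\cL_{s,z,\varrho}^n\|\le C|b|^Ce^{n(P(F)-c)}$$
for all $|b|\ge b_0$, $n\ge0$, $\theta\in\R$ and irreducible $\varrho$.
\end{prop}

Let $\mu$ be the equilibrium state of $F$ on the space of bi-infinite paths. Its Gibbs constants are uniform in the parameters, and hence so are all the constants below.

\subsection{The distance function}
We need three facts about $\widetilde V$.

\smallskip
(G1) \emph{For each $k\ge1$, the $k$-th derivatives of Busemann functions, and of $d$ on $\{d\ge1\}\subset\widetilde V\times\widetilde V$, are uniformly bounded.}

In one variable this is the standard uniform smoothness of horospheres and spheres. It follows by differentiating the Riccati equation: along radial geodesics, each higher derivative solves a uniformly damped linear equation whose source is controlled by lower derivatives. Bounds of all orders in each variable separately give bounds for the mixed derivatives, by elliptic regularity.

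\smallskip
(G2) \emph{Let $\Theta(p,p')$ be the Hilbert--Schmidt norm of $\nabla_p\nabla_{p'}d$. Prolonging a segment $[p,p']$ of length at least $1$ by a distance $u$, at either end, multiplies $\Theta$ by a factor between $e^{-Cu}$ and $e^{-cu}$.}

Indeed, up to sign $\nabla_p\nabla_{p'}d$ is the derivative with respect to $p'$ of the unit vector at $p$ pointing towards $p'$. It vanishes in the direction of the segment. On normal directions it is the inverse of the Jacobi tensor vanishing at $p$, whose logarithmic derivative lies between $c$ and $C$.

\smallskip
For distinct $\xi^\pm\in\partial\widetilde V$, let $\langle\xi^-,\xi^+\rangle$ be the constant value of $\bb_{\xi^-}+\bb_{\xi^+}$ on the geodesic joining them. Renormalising the Busemann functions changes it by a function of $\xi^-$ plus a function of $\xi^+$.

\smallskip
(G3) \emph{Normalise so that $\bb_{\xi^\pm}(p^\pm)=0$. Suppose that $[p^-,p^+]$ makes an angle at most $\alpha\le\frac12$ with $\nabla\bb_{\xi^-}$ at $p^-$, and with $-\nabla\bb_{\xi^+}$ at $p^+$. Then $\langle\xi^-,\xi^+\rangle=d(p^-,p^+)+O(\alpha^2)$.}

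The angle $\varphi$ between a geodesic and $\nabla\bb_{\xi^-}$ satisfies $\varphi'\le-c\sin\varphi$, by the uniform convexity of horospheres. Integrating $\cos\varphi$ gives $\bb_{\xi^-}(p^+)=d(p^-,p^+)+O(\alpha^2)$. The ray from $p^+$ to $\xi^+$ starts with $\varphi\le2\alpha$. Along this ray $\bb_{\xi^-}+\bb_{\xi^+}$ has derivative $\cos\varphi-1$ and tends to $\langle\xi^-,\xi^+\rangle$. This proves (G3).

\subsection{Smooth trees on horospheres}
Let $w$ be a long path, placed so that it runs from $o$ to $g(w)o$. Let $X_w$ and $Y_w$ be the sets of its infinite continuations to the right and to the left, with the marginals of $\mu(\,\cdot\mid[w])$. Their elements have endpoints $\xi^+(x)$ and $\xi^-(y)$. Fix one endpoint $\xi_0^\pm$ on each side.

We make $X_w$ into a smooth tree with $\nu=\dim V-1$. Its cylinders of level $j$ are given by the continuations $v$ of length $jm_0$. Let $\mathcal H_v$ be the horosphere centred at $\xi_0^-$ which lies a distance $T_0$ before $g(wv)o$. For $x$ in the cylinder, the geodesics from $\xi_0^-$ to $\xi^+(x)$ pass uniformly close to $g(wv)o$. They therefore cross $\mathcal H_v$ in a set of diameter $O(e^{-cT_0})$.

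Take a chart $Q\to\mathcal H_v$ given by normal coordinates of a small fixed size, centred at one crossing point. Let $\iota_v(x)$ be the coordinate of the crossing point of $x$. It lies in $\frac12Q$ if $T_0$ is large. The maps $\phi$ are the projections between horospheres along geodesics to $\xi_0^-$. For large $m_0$ they satisfy (T1), by (G1). Property (T3) follows from the Gibbs property. The crossing map is a homeomorphism from $\partial\widetilde V\setminus\{\xi_0^-\}$ to $\mathcal H_v$, depending continuously on $\xi_0^-$. So (T2) follows from (C2) and compactness, after translating by $g(wv)^{-1}$.

We treat $Y_w$ in the same way, using horospheres centred at $\xi_0^+$. The constants do not depend on $w$. Let $\chi^\pm:Q\to\mathcal H^\pm$ be the two charts of level $0$, and let $p^+(x)$ and $p^-(y)$ be the crossing points in them.

Fix a large $R$. Then $\chi^-(Q)$ lies in the ball $B(o,R)$, and the rays from its points to $\xi_0^+$ meet $B(g(w)o,R)$. The symmetric statements hold for $\chi^+$. Let $\Theta^+(w)$ and $\Theta^-(w)$ be the supremum and infimum of $\Theta$ on $B(o,R)\times B(g(w)o,R)$. For a bi-infinite path $\omega$ write $\omega^{(m)}=\omega_{-m}\cdots\omega_{m-1}$.

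\begin{lemma}\label{distortion}
For each $\delta>0$ there exist $C,c>0$ such that, for all large $m$,
$$\mu\bigl\{\omega:\Theta^+(\omega^{(m)})>e^{\delta m}\Theta^-(\omega^{(m)})\bigr\}\le Ce^{-cm}.$$
\end{lemma}

\begin{proof}
Let $n=\lfloor\epsilon m\rfloor$ and $m'=m-C_1n$, where the integer $C_1$ is large and then $\epsilon$ is small. Condition on $w=\omega^{(m')}$. The space $Y_w\times X_w$, with the measure $\mu(\,\cdot\mid[w])$, is a smooth tree of dimension $2\nu$. The function $f=\Theta^2\circ(\chi^-\times\chi^+)$ has bounded derivatives by (G1), and $f\ge e^{-Cm}$ by (G2). Apply Lemma \ref{escape} with $k=0$. Outside a set of conditional measure $Ce^{-cm}$, the function $\Theta$ varies by a bounded factor on the image of the cube of level $n$. This image contains the $cL^{-n}$-neighbourhood of $(p^-,p^+)$ in $\mathcal H^-\times\mathcal H^+$.

Consider any segment joining the two balls of radius $R$ at the ends of $\omega^{(m)}$. Between positions $-m$ and $m'$ it stays boundedly close to the geodesic from $\xi^-$ to $\xi_0^+$. It therefore crosses $\mathcal H^-$ within $O(e^{-cC_1n})$ of $p^-$. Likewise it crosses $\mathcal H^+$ within this distance of $p^+$. For large $C_1$, the pair of crossing points lies in the neighbourhood above. By (G2), $\Theta^+(\omega^{(m)})/\Theta^-(\omega^{(m)})=O(e^{CC_1n})$. This is less than $e^{\delta m}$ for small $\epsilon$ and large $m$.
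\end{proof}

\subsection{Proof of Proposition \ref{dolgo}}
By complex conjugation we may take $b>0$. We multiply $\cL$ by $e^{-P(F)}$ and subtract $P(F)$ from $F$. Let $|u|_\vartheta$ be the Lipschitz constant of $u$, and put $\|u\|_b=\|u\|_\infty+|u|_\vartheta/b$. The twist is unitary and depends only on the edge, so the usual Lasota--Yorke inequality holds:
$$\|\cL^nu\|_b\le C\bigl(\|u\|_\infty+\vartheta^n\|u\|_b\bigr).$$
It suffices to find $n\asymp\log b$ such that
\begin{equation}\label{supnorm}
\|\cL^{2n}u\|_\infty\le Cb^{-c}\|u\|_b.
\end{equation}
For then $\|\cL^{4n}\|_b\le b^{-c'}$ when $b$ is large, and we can iterate.

Let $\|u\|_b\le1$ and fix $x_*\in\Sigma^+$. Then $\cL^{2n}u(x_*)$ is a sum over paths $\omega^{(n)}$, each term being $O(\mu[\omega^{(n)}])$. For each path let $m$ be the least integer, beyond a fixed threshold, with $\Theta^+(\omega^{(m)})\le b^{-3/4}$. By (G2), $m\asymp\log b$. We choose $n\asymp\log b$ so that $\vartheta^{n-m}\le b^{-2}$ in all cases. Write the path as $ywx$, where $w=\omega^{(m)}$. Whether the rule stops at $w$ depends only on $w$.

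By (G2), $\Theta^+(\omega^{(m)})\ge c\,\Theta^-(\omega^{(m-1)})$. Apply Lemma \ref{distortion} to $m$ and $m-1$, with $\delta$ small, and sum over the possible values of $m$. After discarding words $w$ of total weight $O(b^{-c})$, we have
\begin{equation}\label{window}
b^{-0.76}\le\Theta^-(w)\le\Theta^+(w)\le b^{-3/4}.
\end{equation}
It remains to show, for each such $w$, that the sum over $x$ and $y$ is $O(b^{-c}\mu[w])$.

We first examine the phase. Let $\hat x\in X_w$ and $\hat y\in Y_w$ be any infinite extensions of $x$ and $y$, with endpoints $\xi^\pm$. Let $\hat x_0$ be the continuation with endpoint $\xi_0^+$, and let $y_j$ consist of the last $j$ edges of $\hat y$. With Busemann functions normalised at $o$,
$$r^j(y_jw\hat x)-r^j(y_jw\hat x_0)=(\bb_{\xi^+}-\bb_{\xi_0^+})(g(y_j)^{-1}o)\longrightarrow\langle\xi^-,\xi^+\rangle-\langle\xi^-,\xi_0^+\rangle .$$
The error is $O(\vartheta^j)$, since $r$ is Lipschitz. So, up to a function of $\hat x$ plus a function of $\hat y$, we have $r^{2n}(ywxx_*)=\langle\xi^-,\xi^+\rangle+O(b^{-2})$.

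At a point of $\chi^-(Q)$, the directions towards $\xi_0^+$ and towards any point of $\chi^+(Q)$ differ by at most $2R\,\Theta^+(w)$. The same holds with the signs reversed. Thus (G3) applies to $p^-(\hat y)$ and $p^+(\hat x)$ with $\alpha=O(b^{-3/4})$. Define
$$\Phi(u_1,u_2)=d(o,g(w)o)-d(\chi^+u_1,\chi^-u_2).$$
Up to functions of one variable,
$$-b\,r^{2n}(ywxx_*)=b\,\Phi(\iota\hat x,\iota\hat y)+O(b^{-1/2}).$$
By (G1), $\Phi$ and its derivatives are bounded. The segments joining the two charts are almost normal to both horospheres, so the mixed Hessian of $\Phi$ has norm comparable to $\Theta$. By \eqref{window}, this norm is at least $b^{-4/5}$.

The other factors in each term also separate. By the Lipschitz and Gibbs properties,
$$e^{F^{2n}(ywxx_*)}=\mu[w]\,\mu_{X_w}[x]\,\mu_{Y_w}[y]\,f_1(x)f_2(y)\bigl(1+O(\vartheta^{|w|})\bigr)$$
with $f_1,f_2$ bounded. Here we put $f_1(x)=0$ if $x$ cannot be followed by $x_*$. The vector $u(ywxx_*)$ is within $O(b\vartheta^{n-m})$ of a function of $y$. The twist $e^{i\theta\kappa}\varrho(\lambda)$ is a product of three unitary matrices, depending on $y$, $w$ and $x$ respectively.

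Up to an error $O(b^{-c}\mu[w])$, each coordinate of the sum is therefore $O(\mu[w])$ times a sum of boundedly many integrals of the type in Proposition \ref{fup}. This proves \eqref{supnorm}. \qed

\section{Proof of Proposition \ref{domain}}

\subsection{Reduction to $L$-functions}
For irreducible $\varrho$ and $\re s>\sigma(t)$, define
$$Z_j=\sum_{w\text{ closed},\ |w|=j}\tr\varrho(\lambda(w))\,e^{z\kappa(w)-sl(w)},\qquad\log L(s,z,\varrho)=\sum_{j\ge1}\frac{Z_j}j.$$
Expand the class function $f=q\,\mathbf 1_{\{\bar\tau\equiv n\}}e^{z\psi}$ as $\sum_\varrho c_\varrho(z)\tr\varrho$. The coefficient of the trivial representation is $a_n(z)$. We have
\begin{equation}\label{artin}
-\sum_\varrho c_\varrho(z)\,\partial_s\log L(s,z,\varrho)=\sum_{w\text{ prime cycle}}\ \sum_{j\ge1}l(w)f(\lambda(w)^j)\,e^{j(z\kappa(w)-sl(w))}.
\end{equation}
By (C3) and Proposition \ref{coding}(d), the terms with $j=1$ and $w$ marked are distinct terms of $\eta_n(s,z)$, with finitely many exceptions. We claim that the remaining terms of both series converge absolutely and uniformly for $\re s\ge\sigma(t)-\epsilon$.

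For the terms with $j\ge2$, this holds because $P(F)=0$ implies $P(2F)<0$. For the unmarked cycles it holds because, by the Gibbs property, the paths of length $j$ avoiding the marker have exponentially small total weight when $P(F)=0$.

Finally, suppose that $\gamma$ does not come from a marked cycle. By (C3), it has a representative $g'$ with the same oriented axis as $g(w)$, for some unmarked $w$. This axis passes uniformly close to $o$. So $g'o$ is within bounded distance of $g(w')o$ for an initial segment $w'$ of $ww\cdots$. By the Morse lemma, $|\gamma|=\kappa(w')+O(1)$ and $l(\gamma)=d(o,g(w')o)+O(1)$. Each $w'$ arises from boundedly many $\gamma$ and avoids the marker, so the previous estimate applies.

It is therefore enough to continue the left side of \eqref{artin}.

\subsection{Analytic continuation}
We use Ruelle's comparison of periodic sums with transfer operators (cf.\ \cite{PS2}). For each path $\alpha$ choose $x_\alpha\in[\alpha]$, periodic of period $|\alpha|$ if $\alpha$ is closed. Let $u_\alpha=\cL^{|\alpha|}(\mathbf 1_{[\alpha]}\mathrm{Id})$, a matrix valued function. Then $Z_j=\sum_{|\alpha|=j}\tr u_\alpha(x_\alpha)$.

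Let $\alpha'$ be $\alpha$ without its last edge. Put $\delta_\alpha(u)=\tr\bigl(u(x_\alpha)-u(x_{\alpha'})\bigr)$, omitting the second term if $|\alpha|=1$. Telescoping gives $Z_j=\sum_{|\alpha|\le j}\delta_\alpha(\cL^{j-|\alpha|}u_\alpha)$, and so
\begin{equation}\label{resolvent}
\log L(s,z,\varrho)=\int_0^1\sum_\alpha\zeta^{|\alpha|-1}\,\delta_\alpha\bigl((1-\zeta\cL)^{-1}u_\alpha\bigr)\,d\zeta .
\end{equation}
In the Lipschitz norm,
$$\sum_{|\alpha|=m}\|\delta_\alpha\|\,\|u_\alpha\|\le C(1+|b|)\bigl(\vartheta e^{P(F)}\bigr)^m .$$
Hence \eqref{resolvent} is analytic wherever $\vartheta e^{P(F)}<1$ and $1-\zeta\cL$ is invertible for all $\zeta\in[0,1]$.

\smallskip
\emph{The region $|b|\ge b_0$.} Proposition \ref{dolgo} shows that $\log L$ is analytic and $O(|b|^C)$ for $|\re s-\sigma(t)|<2\epsilon$, if $\epsilon$ is small. Cauchy's estimate gives the same bound for its derivative in a smaller region.

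\smallskip
\emph{Bounded $b$.} Let $\re s=\sigma(t)$. By the Lasota--Yorke inequality, $\cL$ has spectral radius at most $1$ and essential spectral radius at most $\vartheta$. So \eqref{resolvent} is analytic near $(s,z)$ unless $1$ is an eigenvalue. Suppose that it is. Divide an eigenfunction by the positive eigenfunction for $F$. By strict convexity, the quotient $v$ has constant non-zero norm and satisfies
$$v(x)=e^{i\theta\kappa(e)-ibr(ex)}\,v(ex)\,\varrho(\lambda(e))\qquad\text{for all }ex\in\Sigma^+.$$
The tensor power $v^{\otimes j}$ satisfies the same equation for $(jb,j\theta,\varrho^{\otimes j})$. If $b\ne0$, taking $j$ large and projecting to an irreducible component contradicts Proposition \ref{dolgo}. So $b=0$.

If $x,x'$ start at the same vertex, we now have $|v(x)-v(x')|=|v(wx)-v(wx')|$, which tends to $0$ as $|w|\to\infty$. So $v$ depends only on the initial vertex. By Proposition \ref{coding}(b), its value at the base vertex is fixed by $e^{i\theta\kappa(\lambda)}\varrho(\lambda)$ for every $\lambda\in H$. Taking $\lambda=\lambda_0$ gives $e^{i\theta q}=1$, so $\theta=0$ because $|\theta|\le\pi/q$. Then $\varrho$ has a fixed vector, and is trivial.

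\smallskip
\emph{The pole.} For trivial $\varrho$ and $(s,z)$ near $(\sigma(t),t)$, aperiodicity gives $Z_j=e^{jP(z\kappa-sr)}+O(e^{-cj})$ \cite[Chapter 5]{PP}. Thus $\log L+\log(1-e^{P(z\kappa-sr)})$ is analytic there. It follows that $-\partial_s\log L-1/(s-\sigma(z))$ is analytic there too.

\smallskip
These three cases, together with the compactness of the range of $(t,\theta,b)$ when $b$ is bounded, prove the proposition. \qed

\section{Asymptotic results}

\subsection{Sums over short intervals}

\begin{lemma}\label{windows}
In the setting of Proposition \ref{domain} there exists $\beta>0$ such that, uniformly for $T\ge1$ and $0<\Delta\le1$,
$$q\sum_{\substack{|\gamma|\equiv n\ (\mathrm{mod}\ q)\\T<l(\gamma)\le T+\Delta}}e^{z|\gamma|}=\mathbf 1_{\{|\theta|\le\delta\}}\,a_n(z)\int_T^{T+\Delta}e^{\sigma(z)u}\,\frac{du}u+O\bigl(e^{(\sigma(t)-\beta)T}\bigr).$$
\end{lemma}

\begin{proof}
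Let $\varphi$ be smooth and supported in $[T-\frac12,T+2]$, and put $\hat\varphi(s)=\int\varphi(u)e^{su}du$. Integrate $\eta_n(s,z)\hat\varphi(s)/2\pi i$ along a vertical line far to the right. For the analytic part in Proposition \ref{domain}, move the line to $\re s=\sigma(t)-\epsilon/2$. For a fixed $k$ we obtain
$$q\sum_{|\gamma|\equiv n}l(\gamma)\varphi(l(\gamma))e^{z|\gamma|}=\mathbf 1_{\{|\theta|\le\delta\}}a_n(z)\hat\varphi(\sigma(z))+O\bigl(\|\varphi\|_{C^k}e^{(\sigma(t)-\epsilon/2)T}\bigr).$$
Take $\varphi$ to be $\mathbf 1_{(T,T+\Delta]}(u)/u$, smoothed at scale $\rho=\frac18e^{-\epsilon T/4k}$. The error term is $O(e^{(\sigma(t)-\epsilon/4)T})$. To bound the effect of the smoothing on the sum, use the same formula with $z=t$ and with positive bump functions of width $O(\rho)$ about $T$ and $T+\Delta$. The effect on either side is $O(\rho e^{\sigma(t)T}+e^{(\sigma(t)-\epsilon/4)T})$.
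\end{proof}

Now sum over the residues modulo $q$ and over consecutive intervals. After reducing $\beta$, we obtain
\begin{equation}\label{mgf}
\sum_{l(\gamma)\le T}e^{z|\gamma|}=a(z)\int_1^Te^{\sigma(z)u}\,\frac{du}u+O(e^{(h-\beta)T}),\qquad a(z)=\frac1{|G|}\sum_{\lambda\in G}e^{z\psi(\lambda)},
\end{equation}
uniformly for $z$ in a small disc about $0$. The case $z=0$ is \eqref{pgt}.

\subsection{Proofs of Theorems \ref{average} and \ref{clt} and Corollary \ref{ratio}}

\begin{proof}[Proof of Theorem \ref{average}]
By Cauchy's estimate we may differentiate \eqref{mgf} at $z=0$. With $A=\sigma'(0)$ and $B=a'(0)$, this gives
\begin{equation}\label{first}
\sum_{l(\gamma)\le T}|\gamma|=\frac Ahe^{hT}+B\li(e^{hT})+O(e^{(h-\beta)T}).
\end{equation}
We divide by \eqref{pgt}. The constant $B$ is the one in \eqref{amp}, so it is rational and non-negative. For $\|\gamma\|$, which equals $\kappa(w)$ for a marked prime cycle $w$, repeat the argument for $z$ near $0$ with $f=1$ in \eqref{artin}. This replaces $a(z)$ by $1$.

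For the last assertion, take $j\ge2$ coprime to $q$ and let $S_j=\{g:0<|g|_S\le j\}$. The word length of $\gamma$ with respect to $S_j$ is $\lceil|\gamma|/j\rceil$. Theorem \ref{llt}, whose proof below does not use this paragraph, shows that $|\gamma|$ is asymptotically equidistributed modulo $j$. So the average of $\lceil|\gamma|/j\rceil-|\gamma|/j$ tends to $(j-1)/2j$. The constant for $S_j$ is therefore $B/j+(j-1)/2j>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
By \eqref{first} and \eqref{pgt}, $\sum_{l(\gamma)\le T}(|\gamma|-B)=Ae^{hT}/h+O(e^{(h-\beta)T})$. Partial summation gives
$$\sum_{l(\gamma)\le T}\frac{|\gamma|-B}{l(\gamma)}=A\int_1^Te^{hu}\frac{du}u+O(e^{(h-\beta)T})=A\li(e^{hT})+O(e^{(h-\beta)T}),$$
and we divide by $\pi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Hwang's quasi-power theorem (\cite{Hw}, \cite[\S IX.5]{FS}) concerns random variables whose moment generating functions are $e^{TU(z)+U_1(z)}(1+O(1/T))$, uniformly near $z=0$, with $U,U_1$ analytic and $U''(0)\ne0$. It states that the variance is $TU''(0)+U_1''(0)+O(1/T)$. It also states that, after centring by $TU'(0)$ and scaling by $\sqrt{TU''(0)}$, the distribution function is within $O(T^{-1/2})$ of the standard Gaussian one. By \eqref{mgf},
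$$\frac1{\pi(T)}\sum_{l(\gamma)\le T}e^{z|\gamma|}=\frac{h\,a(z)}{\sigma(z)}\,e^{(\sigma(z)-h)T}\Bigl(1+O\Bigl(\frac1T\Bigr)\Bigr).$$
The theorem follows, with $D=(\log(a/\sigma))''(0)$.
\end{proof}

\section{Local limit theorems}

Both remaining theorems use the identity
$$\mathbf 1_{\{|\gamma|=n\}}=\frac q{2\pi}\int_{-\pi/q}^{\pi/q}e^{z(|\gamma|-n)}\,d\theta,\qquad\text{valid when }|\gamma|\equiv n\pmod q.$$
Since $\sigma''>0$, we may take $\delta$ so small that $\re\sigma(t+i\theta)\le\sigma(t)-c\theta^2$ for $|\theta|\le\delta$.

\begin{proof}[Proof of Theorem \ref{llt}]
Take $t=0$ and sum Lemma \ref{windows} over consecutive intervals. The proportion in the theorem equals
$$\frac1{2\pi}\int_{-\delta}^\delta\frac{h\,a_n(i\theta)}{\sigma(i\theta)}\,e^{(\sigma(i\theta)-h)T-in\theta}\Bigl(1+O\Bigl(\frac1T\Bigr)\Bigr)d\theta+O(e^{-\beta T}).$$
The integrand differs from $a_n(0)\exp\bigl(i(AT-n)\theta-\sigma''(0)T\theta^2/2\bigr)$ by
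$$O\bigl((|\theta|+T|\theta|^3+T^{-1})e^{-cT\theta^2}\bigr),$$
whose integral is $O(1/T)$. Evaluating the Gaussian integral completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lld}]
The solution $t$ of $\sigma'(t)=n/T$ stays in a compact interval. By Lemma \ref{windows}, the number of geodesics in question is
$$\int_0^\Delta\Bigl(\frac1{2\pi}\int_{-\delta}^\delta a_n(z)\,e^{\sigma(z)u}\,e^{\sigma(z)T-zn}\,d\theta\Bigr)\frac{du}{T+u}+O\bigl(e^{\sigma(t)T-tn-\beta T}\bigr).$$
The exponent $\sigma(z)T-zn$ has a non-degenerate critical point at $z=t$. By the saddle point method, the expression in parentheses is
$$\frac{e^{\sigma(t)u}\,e^{\sigma(t)T-tn}}{\sqrt{2\pi\sigma''(t)T}}\Bigl(a_n(t)+O\Bigl(\frac1T\Bigr)\Bigr),$$
uniformly in $t$ and in $0\le u\le1$. The exponentially small error is absorbed when $\Delta\ge e^{-\beta T/2}$. Replacing $\beta$ by $\beta/2$ gives the theorem.
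\end{proof}

\end{document}
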